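\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}{Problem}
\newtheorem*{notation}{Notation}
\newtheorem*{claim}{Claim}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}
\begin{document}
\title{Function spaces defined by convex bodies and the embedding of $\ell_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A family $\Q$ of convex bodies in a bounded open subset of $\R^d$ and a Banach space $X$ with $1$-symmetric basis define a James type function space $JF_X(\Q)$. Argyros, Manoussakis and Petrakis proved that it does not contain $\ell_1$ when $X$ is reflexive and $\Q$ is the family of axis-parallel boxes. They asked about other families, in particular balls and cubes. We show that an affine invariant family gives a space without $\ell_1$ if and only if its closure consists of polytopes, $X$ does not contain $\ell_1$, and $X$ is not $c_0$. For $d\ge2$, $X$ not containing $\ell_1$, and any family of balls or cubes, the space either has separable dual or contains $C[0,1]$. We also settle the case of rotated boxes and that of the orbit of a body under a reductive group.
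\end{abstract}
\maketitle
\tableofcontents

\section*{Introduction.}
The tree space of R.C. James \cite{J} and the function space $JF$ of J. Lindenstrauss and C. Stegall \cite{LS} were the first separable spaces known to have a non-separable dual without containing $\ell_1$. The norm of $JF$ is computed from the integrals of a function over disjoint intervals. S.V. Kisliakov \cite{Ki} gave another proof that $JF$ does not contain $\ell_1$, and its subspaces were analysed in \cite{AAK1}, \cite{AAK2}. S.A. Argyros, A. Manoussakis and M. Petrakis \cite{AMP} passed to several variables, with axis-parallel boxes in place of intervals. We examine here what happens for other convex sets.

A \emph{body} is a non-empty bounded open convex subset of $\R^d$. Fix a non-empty bounded open set $\Omega\subset\R^d$ and a real Banach space $X$ with a normalized $1$-symmetric basis $(e_i)$. For a non-empty family $\Q$ of bodies contained in $\Omega$ and $f\in L^1(\Omega)$, put
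$$
\|f\|=\sup\Bigl\{\Bigl\|\sum_{i=1}^n\Bigl(\int_{Q_i}f\Bigr)e_i\Bigr\|_X:\ Q_1,\dots,Q_n\in\Q\text{ pairwise disjoint}\Bigr\}.
$$
The space $JF_X(\Q)$ is the completion of $L^1(\Omega)$ modulo the kernel of this seminorm. For a family $\F$ of bodies in $\R^d$ we write $\F(\Omega)=\{Q\in\F:Q\subset\Omega\}$, and $\overline\F$ is the set of bodies which are Hausdorff limits of members of $\F$.

The main theorem of \cite{AMP} says that $JF_X(\Q)$ does not contain $\ell_1$ if $X$ is reflexive and $\Q$ consists of all axis-parallel boxes in $\Omega$. Problem 1 of that paper asks, for $X=\ell_2$ and $d>1$, which families give a space that (i) does not contain $\ell_1$, and (ii) has non-separable dual. It singles out Euclidean balls and cubes as open cases. We know of no later progress on this problem. (The spaces of \cite{BB} also involve packings of cubes, but their norms measure local polynomial approximation.)

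Call $X$ \emph{admissible} if it does not contain $\ell_1$ and its basis is not equivalent to the usual basis of $c_0$. Reflexive spaces are admissible. Our main result is the following.

\smallskip
{\bf Theorem A.} Let $\R^d=E_1\times\dots\times E_m$. Let $\F$ be a non-empty family of bodies of the form $K_1\times\dots\times K_m$, invariant under the orientation preserving affine automorphisms of each factor. The following are equivalent.
\begin{enumerate}
\item $JF_X(\F(\Omega))$ does not contain $\ell_1$.
\item $X$ is admissible and every member of $\overline\F$ is a polytope.
\end{enumerate}

For $m=d$ this is the theorem of \cite{AMP}, with the exact range of $X$. For $m=1$ it answers (i) for all affine invariant families. Thus for admissible $X$ the simplices, the parallelepipeds in all positions, or the affine images of any one polytope give spaces without $\ell_1$, while the affine images of any other body do not.

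For balls and cubes the answer is negative, and no invariance is needed.

\smallskip
{\bf Theorem B.} Let $d\ge2$ and suppose that $X$ does not contain $\ell_1$. Let $\Q$ be any family of Euclidean balls or cubes in $\Omega$. More generally, let $\sup_{Q\in\Q}(\operatorname{diam}Q)^d/|Q|<\infty$ and let $\overline\Q$ consist of ellipsoids and polytopes. Then either $\overline\Q$ is countable and $JF_X(\Q)^*$ is separable, or $JF_X(\Q)$ contains $C[0,1]$.

\smallskip
So (i) and (ii) never hold together for such families. The space defined by all balls, or all cubes, in $\Omega$ contains every separable Banach space.

We next consider the copies of one body under a group. Call a closed subgroup $G$ of $GL_d(\R)$ \emph{reductive} if $(gg^T)^t\in G$ for all $g\in G$ and $t\in\R$. The positive dilations, the similarities, the diagonal group and $GL_d(\R)$ are examples.

\smallskip
{\bf Theorem C.} Let $X$ be admissible, let $G$ be a reductive group containing the positive dilations, let $K$ be a body, and let $\F=\{gK+v:g\in G,\ v\in\R^d\}$. Then $JF_X(\F(\Omega))$ does not contain $\ell_1$ if and only if $K$ is a polytope and, for each unit normal $\xi$ of a facet of $K$, the group $G$ contains all the maps $x\mapsto x+(\lambda-1)\langle x,\xi\rangle\xi$, $\lambda>0$.

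\smallskip
{\bf Theorem D.} Let $X$ be admissible, let $\Theta\subset O(d)$ be non-empty and compact, and let $\F$ consist of the sets $\gamma T$ with $\gamma\in\Theta$ and $T$ an axis-parallel box. Then $JF_X(\F(\Omega))$ does not contain $\ell_1$ if and only if $\Theta$ is countable.

\smallskip
In the plane, therefore, the space defined by all rectangles contains $\ell_1$ and the one defined by all parallelograms does not. Question (ii) has a simple answer for every family.

\smallskip
{\bf Proposition E.} If $X$ does not contain $\ell_1$, then $JF_X(\Q)^*$ is separable if and only if $\overline\Q$ is countable.

\smallskip
The paper is organized as follows. In the first section we prove Proposition E and reduce the non embedding of $\ell_1$ to an estimate in the dual. The description of the dual used there follows \cite{AMP}.

The second section proves that estimate for polytopes. After passing to a subsequence, we cut the differences of consecutive polytopes into boundedly many disjoint sequences of simplices. The method is modelled on the Budan--Fourier theorem, and it applies Ramsey's theorem to iterated differences, much as in \cite{EM}.

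The third section passes from simplices to copies of an arbitrary polytope, by means of the next inequality.

\smallskip
{\bf Theorem F.} For every polytope $P\subset\R^d$ there is $C_P$ such that, for every simplex $S$ and every $f\in L^1(S)$,
$$
\Bigl|\int_Sf\Bigr|\le C_P\sup_Q\Bigl|\int_Qf\Bigr|,
$$
where $Q$ runs over the orientation preserving affine images of $P$ contained in $S$.

\smallskip
Sections 4 and 5 construct copies of $\ell_1$ and of $C[0,1]$, and complete the proofs of Theorems A and B. Section 6 contains the proofs of Theorems C and D. We do not obtain a geometric answer to (i) for completely arbitrary families. The last section discusses what remains open.

\section{The dual of $JF_X(\Q)$.}
The results of this section hold for every family $\Q$. We first collect some standard facts.

\begin{notation}
We identify $(a_i)$ with $\sum a_ie_i$, and set $\varphi(n)=\|\sum_{i\le n}e_i\|_X$ and $\varphi^*(n)=\|\sum_{i\le n}e_i^*\|_{X^*}$. Recall from \cite{LT} that $\varphi(n)\varphi^*(n)=n$, and that $(e_i)$ is shrinking if $X$ does not contain $\ell_1$. Hence $\varphi^*(n)=o(n)$ unless $(e_i)$ is equivalent to the basis of $c_0$, and $\varphi^*(n)\to\infty$ unless it is equivalent to the basis of $\ell_1$. Put
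$$
\eta(t)=\sup\{\|a\|_X:\|a\|_1\le1,\ \|a\|_\infty\le t\}.
$$
Then $\eta\le1$ and $\eta(1/n)\le\varphi(n)/n$. So, as in \cite[Lemma 1.10]{AMP},
\begin{equation}\label{eta}
\lim_{t\to0}\eta(t)=0\quad\text{unless $(e_i)$ is equivalent to the basis of $\ell_1$.}
\end{equation}

Polytopes and simplices are open, and their faces are closed. Lebesgue measure is denoted by $|\cdot|$. By Blaschke's theorem \cite{Sch}, every sequence $(Q_n)$ in $\Q$ has a subsequence converging in the Hausdorff metric to a compact convex set $D$. Along it, $\chi_{Q_n}\to\chi_{\operatorname{int}D}$ in $L^1$, and $\operatorname{int}D\subset\Omega$. If $\operatorname{int}D=\emptyset$ we call $D$ a \emph{degenerate limit} of $\Q$.

Thus $\widehat\Q=\overline\Q\cup\{\emptyset\}$ is compact in the $L^1$ metric. Each $Q\in\widehat\Q$ defines a functional $Q^*(f)=\int_Qf$ of norm at most $1$. Since $\|f\|\le\|f\|_1$, the space $JF_X(\Q)$ is separable and $Q\mapsto Q^*$ is $w^*$-continuous.
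\end{notation}

The next lemma adapts \cite[Lemmas 1.2 and 1.5]{AMP}.

\begin{lemma}\label{ext}
If $X$ does not contain $\ell_1$, the extreme points of the unit ball of $JF_X(\Q)^*$ lie in the norm closed linear span of $\{Q^*:Q\in\overline\Q\}$.
\end{lemma}
\begin{proof}
The finite sums $\sum a_iQ_i^*$, with disjoint $Q_i\in\Q$ and $\|\sum a_ie_i^*\|\le1$, form a symmetric norming subset of the ball. By Milman's theorem an extreme point $s$ is the $w^*$-limit of a sequence $s_n=\sum_ia_{n,i}Q_{n,i}^*$ of such sums. Arrange that $|a_{n,i}|$ is non-increasing in $i$, padding with zeros and empty sets. Then $|a_{n,i}|\le1/\varphi^*(i)$.

Passing to a subsequence, let $a_{n,i}\to a_i$ and $Q_{n,i}\to Q_i\in\widehat\Q$ for each $i$. By disjointness, $|\sum_{i>k}a_{n,i}Q^*_{n,i}(f)|\le\|f\|_1/\varphi^*(k)$ for $f\in L^1(\Omega)$. Hence $s(f)=\sum_ia_iQ_i^*(f)$. By $w^*$-lower semicontinuity of the norm,
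$$
\Bigl\|\sum_{i=k}^la_iQ_i^*\Bigr\|\le\Bigl\|\sum_{i=k}^la_ie_i^*\Bigr\|_{X^*}\le1\qquad(k\le l).
$$
Since $(e_i)$ is shrinking, $\sum a_ie_i^*$ converges in norm, and so does $\sum a_iQ_i^*$.
\end{proof}

\begin{proposition}\label{crit}
Suppose that $\ell_1$ embeds into $JF_X(\Q)$ but not into $X$. Then there are $c>0$ and an uncountable $\A\subset\overline\Q$ such that, for all $N$ and all distinct $Q_1,\dots,Q_{2N}\in\A$,
$$
\Bigl\|\sum_{i=1}^{2N}(-1)^iQ_i^*\Bigr\|\ge cN.
$$
\end{proposition}
\begin{proof}
Let $(f_n)$ be normalized and equivalent to the basis of $\ell_1$, and put $F_n(Q)=Q^*(f_n)$ on $\widehat\Q$. Rainwater's theorem \cite{Ra} says that a bounded sequence which converges at each extreme point of the dual ball is weakly Cauchy. So by Lemma \ref{ext} no subsequence of $(F_n)$ converges pointwise.

By Rosenthal's dichotomy \cite{Ro}, after passing to a subsequence there are $a<b$ with this property: for any disjoint finite $A,B\subset\N$, some $Q\in\widehat\Q$ has $F_n(Q)\le a$ for $n\in A$ and $F_n(Q)\ge b$ for $n\in B$. By compactness, for every $M\subset\N$ there is $Q_M$ with $F_n(Q_M)\ge b$ for $n\in M$ and $F_n(Q_M)\le a$ for $n\notin M$.

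Let $\A$ consist of the non-empty $Q_M$, where $M$ runs over an uncountable independent family of subsets of $\N$. Given distinct $M_1,\dots,M_{2N}$ in this family, some $n$ belongs to $M_i$ exactly when $i$ is even. Evaluating at $f_n$ gives the inequality with $c=b-a$.
\end{proof}

\begin{proof}[Proof of Proposition E]
If $Q\ne Q'$ are in $\overline\Q$, we may assume $|Q\setminus Q'|>0$. Testing on $\chi_{Q\setminus Q'}/|Q\setminus Q'|$ gives $\|Q^*-Q'^*\|\ge1$. So the dual is non-separable when $\overline\Q$ is uncountable.

If $\overline\Q$ is countable, Proposition \ref{crit} shows that the space does not contain $\ell_1$. By Haydon's theorem \cite{Ha} its dual ball is then the norm closed convex hull of its extreme points. It is separable by Lemma \ref{ext}.
\end{proof}

\section{Sequences of polytopes.}
We now prove a sufficient condition for the non embedding of $\ell_1$. It rests on a monotone counter which registers every change of sign in a sequence of functions. We write $[M]^k$ for the set of increasing $k$-tuples from $M$, and $\sgn$ takes the values $-1,0,1$.

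\begin{lemma}\label{counter}
Let $W$ be an $r$-dimensional space of real functions on a set $T$. Let $M\subset\N$ be infinite, $k\ge1$ and $g:[M]^k\to W$. Then there are $m_1<m_2<\cdots$ in $M$ and functions $V_n:T\to\{0,\dots,3^r-1\}$ such that, with $g_n=g(m_n,\dots,m_{n+k-1})$:
\begin{enumerate}
\item $V_n\le V_{n+1}$.
\item If $V_n(x)=V_{n+1}(x)$, then $\sgn g_n(x)=\sgn g_{n+1}(x)$.
\item For each $n$ there are at most $r$ members of $W$ whose signs at $x$ determine $V_n(x)$ and $\sgn g_n(x)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $r$, for all $k$ at once. For $r=0$ take $V_n=0$.

Let $r\ge1$ and let $\lambda\ne0$ be a linear functional on $W$. By Ramsey's theorem we may assume that $\sgn\lambda(g)$ is constant on $[M]^k$. If it is zero, apply the inductive hypothesis to $\ker\lambda$. Otherwise replace $g$ by $g/\lambda(g)$, which does not affect the conclusion. Then
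$$
g'(s_1,\dots,s_{k+1})=g(s_2,\dots,s_{k+1})-g(s_1,\dots,s_k)
$$
takes values in $\ker\lambda$. The inductive hypothesis gives $(m_n)$ and counters $V_n'$ for $g_n'=g_{n+1}-g_n$. Set
$$
V_n=3V_n'+1+\sgn(g_n'g_n).
$$
The range is as required, and (3) holds on adding $g_n$ to the list for $V_n'$.

If $V'_{n+1}(x)>V'_n(x)$, then $V_{n+1}(x)>V_n(x)$. Otherwise $g_n'(x)$ and $g'_{n+1}(x)$ have the same sign $\epsilon$. Then $\epsilon g_{n+1}(x)\ge\epsilon g_n(x)$, so
$$
V_{n+1}(x)-V_n(x)=\epsilon\,\bigl(\sgn g_{n+1}(x)-\sgn g_n(x)\bigr)\ge0.
$$
This proves (1). It also proves (2), since $\epsilon=0$ means $g_{n+1}(x)=g_n(x)$.
\end{proof}

Given a decomposition $\R^d=E_1\times\dots\times E_m$, a \emph{product polytope} is a product of polytopes in the factors. A \emph{product simplex} is defined in the same way.

\begin{proposition}\label{cut}
For each $k$ there is $C=C(k,d)$ with the following property. Every sequence of product polytopes with at most $k$ facets has a subsequence $(P_n)$ such that
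$$
\chi_{P_{n+1}}-\chi_{P_n}=\sum_{c=1}^C\pm\chi_{S_{n,c}}\quad\text{a.e.}
$$
Here each $S_{n,c}$ is empty or is a product simplex contained in $P_n\cup P_{n+1}$, and for each fixed $c$ the sets $S_{n,c}$, $n\in\N$, are pairwise disjoint.
\end{proposition}
\begin{proof}
Write $P_n=\bigcap_{j\le km}\{\ell_n^j>0\}$, where $\ell^j_n$ is an affine function on a factor which depends only on $j$. Apply Lemma \ref{counter}, for $1$-tuples, to each sequence $(\ell_n^j)_n$ in turn, with $W$ the space of affine functions on that factor. Properties (1)--(3) survive the passage to a subsequence, so we obtain counters $V_n^j$ along a common subsequence. Put $V_n=\sum_jV_n^j$ and
$$
D_{n,v}=(P_n\triangle P_{n+1})\cap\{V_n=v\}.
$$
The number of possible values $v$ is bounded in terms of $k$ and $d$. On $D_{n,v}$ we have $V_{n+1}>v$ by (1) and (2), and hence $V_{n'}>v$ for all $n'>n$. So for fixed $v$ the sets $D_{n,v}$ are pairwise disjoint.

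By (3), the functions $V_n$, $\chi_{P_n}$ and $\chi_{P_{n+1}}$ are constant on the open cells of an arrangement of boundedly many hyperplanes, each defined by an affine function on one factor. Up to a null set, $D_{n,v}$ is therefore a union of boundedly many product polytopes with boundedly many facets. On each of them $\chi_{P_{n+1}}-\chi_{P_n}$ is $1$ or $-1$.

Triangulating the factors, we divide $D_{n,v}$, up to a null set, into boundedly many product simplices. Number them, and let $c$ stand for the pair formed by $v$ and this number.
\end{proof}

We say that $\Q$ \emph{controls} a decomposition of $\R^d$ if there is $C_0$ such that, for every product simplex $S\subset\Omega$ and every $f\in L^1(\Omega)$,
\begin{equation}\label{control}
\Bigl|\int_Sf\Bigr|\le C_0\sup\Bigl\{\Bigl|\int_Qf\Bigr|:Q\in\Q,\ Q\subset S\Bigr\}.
\end{equation}

\begin{theorem}\label{pos}
Let $X$ be admissible. Suppose that there are countably many decompositions of $\R^d$, all controlled by $\Q$, such that each member of $\overline\Q$ is a product polytope for one of them. Then $JF_X(\Q)$ does not contain $\ell_1$.
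\end{theorem}
\begin{proof}
Otherwise let $\A$ be given by Proposition \ref{crit}. Infinitely many of its members are product polytopes for the same decomposition and have the same number of facets. Choose distinct $P_n$ among them as in Proposition \ref{cut}.

For fixed $c$ the sets $S_{n,c}$ are disjoint, so \eqref{control} gives $\|(\int_{S_{n,c}}f)_n\|_X\le C_0\|f\|$. Hence, for finitely supported $(a_n)$,
$$
\Bigl\|\sum_na_n(P_{n+1}^*-P_n^*)\Bigr\|\le CC_0\Bigl\|\sum_na_ne_n^*\Bigr\|_{X^*}.
$$
In particular $\|\sum_{n=1}^{2N}(-1)^nP_n^*\|\le CC_0\varphi^*(N)=o(N)$. This contradicts the choice of $\A$.
\end{proof}

\section{Simplices and affine copies of a polytope.}
This section is devoted to Theorem F. A \emph{copy} of $P$ will mean an image of $P$ under an orientation preserving affine automorphism. We deduce the theorem from a qualitative statement.

\begin{lemma}\label{null}
Let $P,U\subset\R^d$ be polytopes and let $f_n\in L^1(U)$. Suppose that the integrals $\int_Sf_n$ are bounded uniformly in $n$ and in the simplex $S\subset U$, and that $\int_Qf_n\to0$ for every copy $Q\subset U$ of $P$. Then $\int_Sf_n\to0$ for every polytope $S\subset U$.
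\end{lemma}
\begin{proof}
We use induction on $d$. For $d=1$ every interval is a copy of $P$, so let $d\ge2$. Extend $f_n$ by zero, and call a bounded function $h$ \emph{null} if $\int hf_n\to0$. Null functions form a linear space. We need two further facts.

\smallskip
(F1) Let $S$ be an intersection of finitely many open half-spaces, and fix affine coordinates. There is $C$, depending on $S$ only through the number of half-spaces, such that
$$
\sup_n\Bigl|\int_S\phi f_n\Bigr|\le C\|\partial_1\cdots\partial_d\phi\|_1\qquad(\phi\in C_c^\infty(\R^d)).
$$
Indeed, $\phi(x)=\int\partial_1\cdots\partial_d\phi(y)\,\chi_{y+(0,\infty)^d}(x)\,dy$, and each set $S\cap U\cap(y+(0,\infty)^d)$ splits into boundedly many simplices.

\smallskip
(F2) If $(Q_\tau)$ is a continuous family of copies of $P$ in $U$ and $\nu$ is a finite signed measure, then $\int\chi_{Q_\tau}\,d\nu(\tau)$ is null. This follows from Fubini's theorem and dominated convergence.

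\smallskip
We prove the following for $j=d,d-1,\dots,0$. The case $j=0$ gives the lemma.

\begin{claim}[$H_j$]
Let $S\subset U$ be a polytope, and let the support of $\phi\in C_c^\infty(\R^d)$ miss all faces of $S$ of dimension less than $j$. Then $\phi\chi_S$ is null.
\end{claim}

For $j=d$ we may assume $\phi\in C_c^\infty(S)$. For small $\e$ the function $\phi*\chi_{\e P}/|\e P|$ is null by (F2). It tends to $\phi$ in $C_c^\infty$, so (F1) gives $H_d$.

Now let $j<d$ and assume $H_{j+1}$. By a partition of unity and $H_{j+1}$, it suffices to treat $\phi$ supported near a relative interior point of a $j$-dimensional face of $S$. Take this point as origin. Choose affine coordinates $(u,w)\in\R^j\times\R^{d-j}$ and an open box $B=B'\times B''$ about the origin such that
$$
S\cap B=(\R^j\times\Gamma)\cap B.
$$
Here $\Gamma$ is the open cone over a polytope $\Sigma$ of the hyperplane $\{w_1=1\}$ of $\R^{d-j}$. We may assume $\phi\in C_c^\infty(B)$. Fix $\zeta\in C_c^\infty(B'')$ equal to $1$ near $0$. (If $j=0$, the space $\R^0$ is a point of mass one.)

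\smallskip
\noindent{\it Step 1. If $\sigma\subset\Gamma$ is an open polyhedral cone with apex $0$ and $\psi\in C_c^\infty(B)$, then $(\psi(u,w)-\psi(u,0)\zeta(w))\chi_\sigma(w)$ is null.}

Put $\theta(u,w)=\psi(u,w)-\psi(u,0)\zeta(w)$. The faces of dimension at most $j$ of the polytope $(\R^j\times\sigma)\cap B$ lie in $\partial B\cup\{w=0\}$. So $\theta(u,w)(1-\zeta(w/\delta))\chi_\sigma(w)$ is null for every $\delta>0$, by $H_{j+1}$. By scaling,
$$
\bigl\|\partial_1\cdots\partial_d\bigl(\theta(u,w)\zeta(w/\delta)\bigr)\bigr\|_1=\bigl\|\partial_1\cdots\partial_d\bigl(\theta(u,\delta w)\zeta(w)\bigr)\bigr\|_1.
$$
This tends to $0$ with $\delta$, because $\theta(u,0)=0$. Now (F1) completes Step 1.

\smallskip
Choose a $j$-dimensional face $F$ of $P$. Replacing $P$ by a copy, we may assume that $F\subset\R^j\times\{0\}$, that $P\subset\R^j\times\Gamma_0$, and that these last two sets coincide near each relative interior point of $F$. Here $\Gamma_0$ is the open cone over a polytope $\Sigma_0$ of $\{w_1=1\}$. The orientation can be corrected by reflecting a coordinate other than $w_1$, since $d\ge2$.

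\smallskip
\noindent{\it Step 2. If $g\in C_c^\infty(B')$ and $\Gamma'$ is the cone over a copy $\Sigma'\subset\Sigma$ of $\Sigma_0$, then $g(u)\zeta(w)\chi_{\Gamma'}(w)$ is null.}

There is a linear map $T$ with $\det T>0$ and $T\Gamma_0=\Gamma'$. Put $P'=\{(\e u,\e Tw):(u,w)\in P\}$. Take $\rho\in C_c^\infty(1,2)$ with $\int\rho=1$, and set
$$
h_1(u,w)=\int g(u-z)\chi_{P'}(z,w)\,dz,\qquad h(u,w)=\int\rho(t)h_1(u,tw)\,dt.
$$
For small $\e$, the function $h$ has compact support in $B$ and is an integral of indicators of copies of $P$ contained in $S$. So it is null by (F2). We show that
\begin{equation}\label{piece}
h(u,w)=\sum_\sigma\psi_\sigma(u,w)\chi_\sigma(w)\quad\text{a.e.},
\end{equation}
a finite sum, with $\psi_\sigma\in C_c^\infty(B)$ and open polyhedral cones $\sigma\subset\Gamma'$.

Up to a null set, a polytope in the variables $(z_1,y)$ is a finite disjoint union of sets $\{\alpha(y)<z_1<\beta(y),\ y\in R\}$, with $\alpha,\beta$ affine and $R$ a polytope. Integrating a smooth function from $\alpha$ to $\beta$ gives a smooth function of the remaining variables. Integrating out $z_1,\dots,z_j$ in turn, we get
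$$
h_1(u,w)=\sum_R\phi_R(u,w)\chi_R(w)\quad\text{a.e.},
$$
with $\phi_R\in C^\infty(\R^d)$ and finitely many polytopes $R\subset\Gamma'$.

By looking at each ray from the origin, we see that $\chi_R$ is a.e.\ a signed sum of indicators of pyramids $\{w\in\sigma:\lambda(w)<1\}$. Here $\sigma$ is the open cone over a facet of $R$ whose hyperplane $\{\lambda=1\}$ misses the origin. Such a pyramid contributes to $h$ the term
$$
\pm\chi_\sigma(w)\int\rho(t)\phi_R(u,tw)\chi_{\{t\lambda(w)<1\}}\,dt.
$$
The integral is smooth on $\R^d$. Indeed, where $\lambda(w)<1/2$ the last factor is $1$ on the support of $\rho$, and where $\lambda(w)>0$ it just sets the upper limit $1/\lambda(w)$. Multiplying by a cutoff in $C_c^\infty(B)$ which equals $1$ on the support of $h$, we obtain \eqref{piece}.

Evaluate \eqref{piece} at $(u,w/n)$ and let $n\to\infty$. By the position of $P$ and dominated convergence,
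$$
\sum_\sigma\psi_\sigma(u,0)\chi_\sigma(w)=(g*\chi_{\e F})(u)\chi_{\Gamma'}(w)\quad\text{a.e.},
$$
where the convolution is taken in $\R^j$. Step 1, applied to each term of \eqref{piece}, now shows that $(g*\chi_{\e F})(u)\zeta(w)\chi_{\Gamma'}(w)$ is null. Divide by the $j$-dimensional measure of $\e F$, let $\e\to0$, and use (F1). This completes Step 2.

\smallskip
\noindent{\it Step 3.} Take $g=\phi(\cdot,0)$. We show that $g(u)\zeta(w)\chi_\Gamma(w)$ is null. If $j=d-1$, then $\Sigma=\Sigma_0$ is a point and this is Step 2.

Otherwise let $\tilde f_n\in L^1(\Sigma)$ be the density of the image of the measure $g\zeta\chi_\Gamma f_n\,du\,dw$ under $(u,w)\mapsto w/w_1$. By (F1), the integrals of $\tilde f_n$ over simplices in $\Sigma$ are uniformly bounded. By Step 2, its integral over each copy of $\Sigma_0$ in $\Sigma$ tends to $0$. The lemma in dimension $d-j-1$ gives $\int_\Sigma\tilde f_n\to0$, as required.

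Finally, Step 1 with $\sigma=\Gamma$ and $\psi=\phi$ shows that $\phi\chi_S$ is null. This proves $H_j$.
\end{proof}

\begin{proof}[Proof of Theorem F]
If the theorem fails, there are simplices $S_n$ and functions $f_n$ such that $|\int_{S_n}f_n|>n|\int_Qf_n|$ for all copies $Q\subset S_n$ of $P$. Normalize $f_n$ so that the supremum of $|\int_Sf_n|$ over simplices $S\subset S_n$ is $1$. Choose a simplex $S_n'\subset S_n$ with $|\int_{S_n'}f_n|>1/2$.

Transport $f_n\,dx$ from $S_n'$ to a fixed simplex $U$ by an orientation preserving affine map. The resulting functions satisfy the hypotheses of Lemma \ref{null}, but their integrals over $U$ do not tend to $0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{prod}
If a family $\F$ as in Theorem A contains a polytope, then $\F(\Omega)$ controls the decomposition $E_1\times\dots\times E_m$.
\end{corollary}
\begin{proof}
Let $P_1\times\dots\times P_m\in\F$ be a polytope. Apply Theorem F in one factor at a time, after integrating over the other factors. This gives \eqref{control} with $C_0=\prod_iC_{P_i}$.
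\end{proof}

\section{The embedding of $\ell_1$ into $JF_X(\Q)$.}
We turn to the necessity of the conditions in Theorem A. For this we only need $\F$ to be \emph{homothety invariant}, that is, invariant under translations and positive dilations.

\begin{lemma}\label{rad}
Let $Z$ be a Banach space and $\Lambda$ an uncountable compact subset of an open interval $I$. Let $x_s^*\in B_{Z^*}$ for $s\in\Lambda$. Suppose that there is $C$ such that every $\psi\in C_c^\infty(I)$ with $|\psi|\le1$ admits $f\in Z$ with $\|f\|\le C$ and $|x_s^*(f)-\psi(s)|\le1/2$ on $\Lambda$. Then $Z$ contains $\ell_1$.
\end{lemma}
\begin{proof}
The set $\Lambda$ contains a Cantor set, whose Rademacher functions extend to such functions $\psi_n$. The corresponding $f_n$ satisfy $\|\sum c_nf_n\|\ge\frac12\sum|c_n|$.
\end{proof}

\begin{notation}
Let $\nu$ be a probability measure on $S^{d-1}$, absolutely continuous with respect to surface measure. Let $(\psi_w)_{w\in S^{d-1}}$ be a measurable family of Lipschitz functions on $(0,\infty)$. Assume that $\sup_w\|\psi_w'\|_1<\infty$ and that $\psi_w'(\rho)=0$ for a.e.\ $\rho$ with $\rho w\notin\Omega$. Polar coordinates give $f\in L^1(\Omega)$ with
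\begin{equation}\label{polar}
\int_Af=\int\!\!\int_0^\infty\chi_A(\rho w)\psi_w'(\rho)\,d\rho\,d\nu(w),\qquad\|f\|_1\le\sup_w\|\psi_w'\|_1.
\end{equation}
Write $\osc\psi=\sup\psi-\inf\psi$. A convex set $Q$ meets each ray in an interval, so
\begin{equation}\label{conv}
\Bigl|\int_Qf\Bigr|\le\sup_w\osc\psi_w\cdot\nu\{w:\rho w\in Q\text{ for some }\rho\in\operatorname{supp}\psi_w'\}.
\end{equation}

If $K$ is a body with $0\in\overline K$, put $r_K(w)=\sup\{\rho>0:\rho w\in K\}$. This function is continuous on the open set $\mathbb S_K$ of directions whose ray meets $K$. Suppose that $2\overline K\subset\Omega$ and $\nu(\mathbb S_K)=1$. For $\psi\in C_c^\infty(1,2)$, let $f_{\nu,\psi}$ be given by \eqref{polar} with $\psi_w(\rho)=\psi(\rho/r_K(w))$. Then
\begin{equation}\label{read}
\int_{sK}f_{\nu,\psi}=\psi(s)\quad(1<s<2),\qquad\|f_{\nu,\psi}\|_1\le\|\psi'\|_1.
\end{equation}
\end{notation}

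\begin{theorem}\label{nonpoly}
Suppose that $(e_i)$ is not equivalent to the basis of $\ell_1$. If $\F$ is homothety invariant and some $K\in\overline\F$ is not a polytope, then $JF_X(\F(\Omega))$ contains $\ell_1$.
\end{theorem}
\begin{proof}
Necessarily $d\ge2$, and the extreme points of $\overline K$ have an accumulation point. After a homothety of $K$ and a change of origin, we may assume that this point is $0$ and that $2\overline K\subset\Omega$. Then $sK\in\overline{\F(\Omega)}$ for $1\le s\le2$.

We have $\inf_{\mathbb S_K}r_K=0$. Otherwise $\overline K$ would coincide near $0$ with a cone, and would have no other extreme point near $0$. Each set $\{r_K<\delta\}$ is therefore non-empty and open in the sphere, so it is not covered by finitely many hyperplanes. Hence we can inductively choose points $x_k=r_K(w_k)w_k$ such that:
\begin{enumerate}
\item any $d$ of them are linearly independent;
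\item whenever $k_1<\dots<k_d<k$, we have $x_k=\sum_i\beta_ix_{k_i}$ with $\sum_i|\beta_i|<1/2$.
\end{enumerate}

No hyperplane meets $d+1$ of the segments $[x_k,2x_k]$. For a hyperplane through $0$ this follows from (1). If the hyperplane $\{\lambda=1\}$ meets $[x_k,2x_k]$, then $1/2\le\lambda(x_k)\le1$, and by (2) this cannot happen for $d+1$ indices.

Fix $\psi\in C_c^\infty(1,2)$ with $|\psi|\le1$. Let $\e>0$, and take integers $n>2/\e$ and $M\ge dn^2$. By compactness, the first $M$ segments have convex neighbourhoods $N_1,\dots,N_M$ such that no hyperplane meets $d+1$ of them. Let $\nu_k$ be normalized surface measure on a cap about $w_k$ in $\mathbb S_K$, so small that $[r_K(w)w,2r_K(w)w]\subset N_k$ for $w$ in the cap. Put $\nu=\frac1M\sum_k\nu_k$ and $f=f_{\nu,\psi}$.

Let $Q_i$ be disjoint bodies, and put $A_i=\{k\le M:Q_i\cap N_k\ne\emptyset\}$. By \eqref{conv}, $|\int_{Q_i}f|\le2\#A_i/M$. A hyperplane separating $Q_i$ from $Q_{i'}$ meets $N_k$ for every $k\in A_i\cap A_{i'}$, so $\#(A_i\cap A_{i'})\le d$. Hence the cardinalities of any $n$ or fewer of the $A_i$ add up to at most $M+dn^2\le2M$.

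It follows that fewer than $n$ of them have $\#A_i\ge\e M$, and that these contribute at most $4$ to the $\ell_1$ norm of $(\int_{Q_i}f)_i$. The other coordinates are at most $2\e$ in modulus, and their $\ell_1$ norm is at most $\|\psi'\|_1$. By \eqref{eta}, $\|f\|\le5$ if $\e$ is small enough. By \eqref{read}, Lemma \ref{rad} applies to the functionals $(sK)^*$, $s\in[5/4,7/4]$.
\end{proof}

The second half of the next proof uses the functions of \cite[Lemma 2.5]{AMP}.

\begin{proposition}\label{badX}
If $X$ is not admissible and $\F$ is non-empty and homothety invariant, then $JF_X(\F(\Omega))$ contains $\ell_1$.
\end{proposition}
\begin{proof}
Suppose first that $(e_i)$ is equivalent to the basis of $c_0$. We may take $K\in\F$ with $0\in K$ and $2\overline K\subset\Omega$. By \eqref{conv}, $\|f_{\nu,\psi}\|\le C\osc\psi$ for any $\nu$. So \eqref{read} and Lemma \ref{rad} apply.

Suppose next that $X$ contains $\ell_1$. Then some normalized block sequence $u_k=\sum_{i\in F_k}a_ie_i$ is equivalent to the basis of $\ell_1$. Choose disjoint balls $W_k\subset\Omega$. In $W_k$ choose disjoint members $Q_i,Q_i'$ of $\F$, $i\in F_k$, which meet a line parallel to the first axis in the order $Q_i,Q_i',Q_{i+1},Q_{i+1}',\dots$. Choose congruent axis-parallel cubes $T_i\subset Q_i$ and $T_i'\subset Q_i'$ centred on this line. Put
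$$
y_i=(\chi_{T_i}-\chi_{T_i'})/|T_i|,\qquad f_k=\sum_{i\in F_k}a_iy_i.
$$
Testing on the $Q_i$ gives $\|\sum c_kf_k\|\ge\|\sum c_ku_k\|_X$.

It remains to bound $\|f_k\|$. Let $R_j$ be disjoint convex sets. On an interval parallel to the first axis, at most two of the $y_i$, $i\in F_k$, have non-zero integral. Integrating over the parallel lines gives $\sum_{i\in F_k}|\int_{R_j}y_i|\le2$. Also $\sum_j|\int_{R_j}y_i|\le2$. By Birkhoff's theorem, the matrix $(\frac12\int_{R_j}y_i)$ is a convex combination of signed partial permutation matrices. Hence $\|f_k\|\le2$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The family $\F$ is homothety invariant. So (1) implies (2), by Proposition \ref{badX} and Theorem \ref{nonpoly}. Conversely, assume (2). Limits of products are products, so $\overline{\F(\Omega)}$ consists of product polytopes. Corollary \ref{prod} and Theorem \ref{pos} give (1).
\end{proof}

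\section{The embedding of $C[0,1]$ into $JF_X(\Q)$.}
The mechanism behind Theorem B is easily seen for $X=\ell_2$ and the axis-parallel cubes in $(0,1)^d$, $d\ge2$. If $f(x)=\psi'(x_1)$, the integral of $f$ over a cube of side $l$ is at most $l^{d-1}\osc\psi$ in modulus. For disjoint cubes $\sum l_i^{2d-2}\le\sum l_i^d\le1$, so $\|f\|\le\osc\psi$. For general $X$ and $\Q$ we shall let $\psi$ vary only along a very thin Cantor set.

\begin{proposition}\label{univ}
Suppose that $(e_i)$ is not equivalent to the basis of $\ell_1$. Let $\A\subset\overline\Q$ be an uncountable family whose members contain a fixed ball centred at $0$. Let $\nu$ be an absolutely continuous probability measure on $S^{d-1}$ such that:
\begin{enumerate}
\item[(a)] $r_K\ne r_{K'}$ $\nu$-a.e., for distinct $K,K'\in\A$;
\item[(b)] $\nu\{w:r_K(w)w\in D\}=0$ for each $K\in\overline\A$ and each degenerate limit $D$ of $\Q$.
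\end{enumerate}
Then $JF_X(\Q)$ contains $C[0,1]$.
\end{proposition}
\begin{proof}
The set $\overline\A$ is compact for the metric $\|r_K-r_{K'}\|_\infty$. For $K\in\overline\A$ put
$$
\mu_{K,\delta}(Q)=\nu\{w:\rho w\in Q\text{ for some }\rho>0\text{ with }|\rho-r_K(w)|\le\delta\}.
$$
If $K_n\to K$, $\delta_n\to0$, and $Q_n$ converges to a compact set $D$, then Fatou's lemma gives
\begin{equation}\label{usc}
\limsup_n\mu_{K_n,\delta_n}(Q_n)\le\nu\{w:r_K(w)w\in D\}.
\end{equation}
Together with compactness, this has two consequences.

\smallskip
(P1) By (b), $\omega(t)=\sup\{\mu_{K,t}(Q):K\in\overline\A,\ Q\in\Q,\ |Q|\le t\}$ tends to $0$ with $t$. (The supremum of the empty set is $0$.)

\smallskip
(P2) For each $t>0$ there is $\delta>0$ such that $\sum_i\mu_{K,\delta}(Q_i)\le3$ for all $K\in\overline\A$ and all disjoint $Q_i\in\Q$ with $|Q_i|\ge t$.

\smallskip
To see (P2), note that there are at most $|\Omega|/t$ such bodies. If (P2) failed, \eqref{usc} would give $K\in\overline\A$ and compact convex sets $D_i$, with disjoint non-empty interiors, such that $\sum_i\nu\{w:r_K(w)w\in D_i\}\ge3$. The boundary of $D_i$ has a tangent hyperplane $\mathcal H^{d-1}$-almost everywhere \cite{Sch}, so $D_i$ has density at least $1/2$ at $\mathcal H^{d-1}$-almost all its points. Thus $\mathcal H^{d-1}$-almost no point lies in three of the $D_i$. The radial projection of $\partial K$ onto the sphere is Lipschitz, so the sum is at most $2$. This is a contradiction.

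By (P1) and \eqref{eta}, choose $|\Omega|=t_0>t_1>\cdots$ tending to $0$, with $\eta(\omega(t_k))\le4^{-k}$. Choose $\delta_k\le t_k$ such that (P2) holds for $t_k$ and $\delta_k$.

Removing a countable set, we may assume that $\A$ has no isolated points. For each finite binary word $u$, of length $|u|$, we choose $K_u\in\A$ and $0<\e_u\le\delta_{|u|}$, and put
$$
J_u(w)=[r_{K_u}(w)-\e_u,\,r_{K_u}(w)+\e_u].
$$
The choice for the empty word is arbitrary. Given $K_u$ and $\e_u$, take distinct $K_{u0},K_{u1}\in\A$ within $\e_u/2$ of $K_u$. By (a), we can take $\e_{u0}=\e_{u1}\le\e_u/2$ so small that $J_{u0}(w)\cap J_{u1}(w)=\emptyset$ outside a set of $\nu$-measure at most $8^{-|u|-1}$. The complement $B$ of all these exceptional sets has $\nu(B)\ge5/6$.

For $\tau\in2^\N$, the bodies $K_{\tau|n}$ converge to some $K_\tau\in\overline\A$. For $w\in B$, let $I_u(w)\subset J_u(w)$ be the smallest closed interval containing $r_{K_\tau}(w)$ for all $\tau$ extending $u$. It is the disjoint union of $I_{u0}(w)$, $I_{u1}(w)$ and an open gap $G_u(w)$.

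Let $\phi$ be a locally constant function on $2^\N$. For $w\in B$, let $\psi_w$ take the value $\phi(\tau)$ at $r_{K_\tau}(w)$, be affine across each gap, and be constant on either side of $I_\emptyset(w)$. For $w\notin B$ let $\psi_w=0$. Formula \eqref{polar} defines a function $L\phi\in L^1(\Omega)$, which depends linearly on $\phi$. We have
$$
(K_\tau^*-K_{\tau'}^*)(L\phi)=\nu(B)(\phi(\tau)-\phi(\tau')),
$$
and so $\|L\phi\|\ge\frac13\osc\phi$.

For the upper estimate assume $\osc\phi\le1$. Let $f_u$ and $g_u$ be the functions obtained by restricting $\psi_w'$ to $I_u(w)$ and to $G_u(w)$ respectively. Then $\|g_u\|_1\le1$. By \eqref{conv}, both $|\int_Qf_u|$ and $|\int_Qg_u|$ are at most $\mu_{K_u,\delta_{|u|}}(Q)$. Moreover, for every $k$,
$$
L\phi=\sum_{|u|\le k}g_u+\sum_{|u|=k+1}f_u.
$$
Given disjoint $Q_i\in\Q$, define $k(i)$ by $t_{k(i)+1}<|Q_i|\le t_{k(i)}$, and use this identity with $k=k(i)$ on $Q_i$. The vector $(\int_{Q_i}L\phi)_i$ becomes the sum of the following vectors.
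\begin{enumerate}
\item For each $k$ and each $u$ with $|u|=k$, the vector $(\int_{Q_i}g_u)_{i:k(i)\ge k}$. Its $\ell_1$ norm is at most $1$ and its entries are at most $\omega(t_k)$ in modulus. So its $X$ norm is at most $4^{-k}$.
\item For each $k$ and each $u$ with $|u|=k+1$, the vector $(\int_{Q_i}f_u)_{i:k(i)=k}$. Its $\ell_1$ norm is at most $3$ by (P2), and its entries are at most $\omega(t_k)$ in modulus. So its $X$ norm is at most $3\cdot4^{-k}$.
\end{enumerate}
Therefore $\|L\phi\|\le\sum_k(2^k+3\cdot2^{k+1})4^{-k}=14$.

Thus $L$ extends to an isomorphic embedding of the space of continuous functions on $2^\N$ which vanish at a fixed point. That space contains $C[0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem B]
By Proposition E we may assume that $\overline\Q$ is uncountable. All degenerate limits of $\Q$ are points. Since $d\ge2$, condition (b) of Proposition \ref{univ} is automatic. It remains to arrange (a).

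If $\overline\Q$ contains uncountably many ellipsoids, uncountably many of them contain a common ball. Take its centre as origin and let $\nu$ be normalized surface measure. The boundaries of distinct ellipsoids meet in an $\mathcal H^{d-1}$-null set, so (a) holds.

Otherwise $\overline\Q$ contains uncountably many polytopes, and their facets span uncountably many hyperplanes. For each such hyperplane $H$ choose $K_H\in\overline\Q$ with a facet in $H$. Choose also a ball in $K_H$ with rational centre and radius, and a cap from a fixed countable base of $S^{d-1}$. We require that the rays from the centre with directions in the cap leave $K_H$ through that facet.

Uncountably many $H$ share the same ball and the same cap. Take the centre as origin, let $\A$ consist of the corresponding $K_H$, and let $\nu$ be normalized surface measure on the cap. Distinct hyperplanes meet in an $\mathcal H^{d-1}$-null set, so (a) holds again.
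\end{proof}

Call a unit vector $\xi$ \emph{collapsing} for $\F$ if some $(d-1)$-dimensional convex set orthogonal to $\xi$ is a Hausdorff limit of members of $\F$.

\begin{corollary}\label{flat}
Suppose that $(e_i)$ is not equivalent to the basis of $\ell_1$. Let $\F$ be homothety invariant, and suppose that some $K\in\overline\F$ has a facet $F$ whose normal is not collapsing. Then $JF_X(\F(\Omega))$ contains $C[0,1]$.
\end{corollary}
\begin{proof}
We may assume $0\in K$ and $2\overline K\subset\Omega$. Let $\A=\{sK:1\le s\le2\}$, and let $\nu$ be normalized surface measure on the directions of the points of $F$. Condition (a) is clear. If (b) failed, a degenerate limit would meet some $sF$ in positive $(d-1)$-dimensional measure. It would then be $(d-1)$-dimensional and parallel to $F$, contrary to the hypothesis.
\end{proof}

\section{Orbits of a body and rotated boxes.}
In this section we prove Theorems C and D. We write $a\otimes b$ for the map $x\mapsto\langle x,b\rangle a$. For a subspace $W$ of $\R^d$, $\mathfrak{gl}(W)$ is the span of the maps $a\otimes b$ with $a,b\in W$.

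\begin{proof}[Proof of Theorem C]
Let $\mathfrak g$ be the Lie algebra of $G$, and let $\Xi$ be the set of unit vectors $\xi$ with $\xi\otimes\xi\in\mathfrak g$. The condition in the theorem says that $K$ is a polytope whose facet normals lie in $\Xi$.

\begin{claim}
$\Xi$ is the set of collapsing vectors for $\F$.
\end{claim}
If $\xi\in\Xi$, then as $t\to-\infty$ the body $\exp(t\,\xi\otimes\xi)K$ tends to the projection of $\overline K$ on $\xi^\perp$. So $\xi$ is collapsing.

Conversely, let $g_nK+v_n$ tend to a $(d-1)$-dimensional set orthogonal to $\xi$. Since $K$ contains a ball, we may assume that $g_n$ converges, and the limit has range $\xi^\perp$. The least eigenvalue $\lambda_n$ of $g_ng_n^T$ tends to $0$, and its eigenline tends to $\R\xi$. The other eigenvalues stay in a compact subset of $(0,\infty)$. So for each $t\in\R$,
$$
(g_ng_n^T)^{t/\log\lambda_n}\longrightarrow\exp(t\,\xi\otimes\xi).
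$$
As $G$ is reductive and closed, $\xi\in\Xi$. This proves the claim.

The necessity of the condition now follows from Theorem \ref{nonpoly} and Corollary \ref{flat}.

Suppose that the condition holds. Then $\Xi$ spans $\R^d$. Since $\F$ is $G$-invariant, the claim shows that the facet normals of every member of $\F$ lie in $\Xi$.

Let $W$ be a subspace which is maximal subject to $\mathfrak{gl}(W)\subset\mathfrak g$. We show that $\Xi\subset W\cup W^\perp$. Suppose that $\xi=a+b\in\Xi$, with $0\ne a\in W$ and $0\ne b\in W^\perp$. Bracketing $\xi\otimes\xi$ once and twice with the orthogonal projection on $W$ shows that $a\otimes b$ and $b\otimes a$ lie in $\mathfrak g$. Hence so does $b\otimes b$. For $c\in W$,
$$
[c\otimes a,a\otimes b]=|a|^2c\otimes b,\qquad[b\otimes a,a\otimes c]=|a|^2b\otimes c.
$$
Thus $\mathfrak{gl}(W+\R b)\subset\mathfrak g$, which contradicts maximality.

The unit vectors of each maximal subspace lie in $\Xi$, so distinct maximal subspaces are orthogonal. Each $\xi\in\Xi$ lies in one of them. They therefore form an orthogonal decomposition $E_1\times\dots\times E_m$ of $\R^d$, and every member of $\F$ is a product polytope for it. Moreover $G$ contains the orientation preserving linear automorphisms of each $E_i$. The number of facets is constant on $\F$, so $\overline\F$ consists of polytopes. Theorem A now applies.
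\end{proof}

\begin{proof}[Proof of Theorem D]
Since $\Theta$ is compact, $\overline\F=\F$. Each $\gamma\in\Theta$ gives a decomposition of $\R^d$ into lines. Its product simplices belong to $\F$, so it is controlled by $\F(\Omega)$. If $\Theta$ is countable, Theorem \ref{pos} applies.

Let $\Theta$ be uncountable, so that $d\ge2$. Some column of $\gamma\in\Theta$, say the first column $n(\gamma)$, takes uncountably many values. By compactness it does so on every neighbourhood of some $\gamma_0\in\Theta$. Changing coordinates, we may assume that $\gamma_0$ is the identity and that $0\in\Omega$.

Write $x=(t,y)\in\R\times\R^{d-1}$ and $n(\gamma)=(n_1,n')$. Put $O=(0,\infty)^d$ and $Y=(1,2)^{d-1}$. Let $\Theta'$ be a sufficiently small closed neighbourhood of the identity in $\Theta$. For $\gamma\in\Theta'$, $y\in Y$ and $|t|\le1$ we then have
$$
(t,y)\in\gamma O\iff t>\tau_y(\gamma),\qquad\text{where }\tau_y(\gamma)=-\langle y,n'\rangle/n_1\in(-1,1).
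$$
The numbers $\tau_y(\gamma)$ for $d-1$ linearly independent points $y$ determine $n(\gamma)$. Hence the compact set $\Lambda=\tau_{y_0}(\Theta')$ is uncountable for some $y_0\in Y$.

Fix $a>0$ so small that $\Omega$ contains the ball of radius $a\sqrt d$ about $0$, and put $T=(0,a)^d$. For $s\in\Lambda$ choose $\gamma\in\Theta'$ with $\tau_{y_0}(\gamma)=s$, and put $x_s^*=(\gamma T)^*$. We verify the hypothesis of Lemma \ref{rad}.

Let $\psi\in C_c^\infty(-1,1)$ with $|\psi|\le1$. Put $g(t,y)=-\psi'(t)\kappa(y)$, where $\kappa\in C_c^\infty(Y)$ is a probability density. Then $|\int_Qg|\le2$ for every convex $Q$. If $\kappa$ is concentrated close enough to $y_0$, then for all $\gamma\in\Theta'$ the number
$$
\int_{\gamma O}g=\int\psi(\tau_y(\gamma))\kappa(y)\,dy
$$
is within $1/2$ of $\psi(\tau_{y_0}(\gamma))$.

The function $g_k(x)=2^{kd}g(2^kx)$ is supported in the ball $B_k$ about $0$ of radius $\rho_k=2^{1-k}\sqrt d$. Let $f$ be the average of $M$ distinct functions $g_k$ with $\rho_k<a$. Then $|x_s^*(f)-\psi(s)|\le1/2$ on $\Lambda$.

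Let $Q_i\in\F$ be disjoint, and let $l_i$ be the shortest side of $Q_i$. Split $\int_{Q_i}f=\alpha_i+\beta_i$, where $\alpha_i$ collects the terms with $\rho_k\le l_i$ and $\beta_i$ those with $\rho_k>l_i$.

If $\rho_k\le l_i$ and $Q_i$ meets $B_k$, then $Q_i$ contains a cube of side $\rho_k/2$ lying in $(1+\sqrt d)B_k$. By comparing volumes, for each $k$ this happens for at most $C_d$ indices $i$. Hence $\|\alpha\|_1\le2C_d$.

Also $|\int_{Q_i}g_k|\le c\,l_i/\rho_k$, where $c$ depends only on $g$. Summing a geometric series gives $\|\beta\|_\infty\le2c/M$, while $\|\beta\|_1\le\|g\|_1$. By \eqref{eta}, $\|f\|\le2C_d+1$ for large $M$. Lemma \ref{rad} completes the proof.
\end{proof}

\section{Remarks and Problems.}
We close with a consequence of Theorem F and two questions which the above results leave open.

\begin{remark}
Let $\F$ be a non-empty affine invariant family of polytopes with a bounded number of facets. Each member splits into boundedly many simplices. Together with Theorem F, this shows that the norm of $JF_X(\F(\Omega))$ is equivalent to the norm defined by all simplices in $\Omega$. So for given $X$ and $\Omega$ all these families define the same space.
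\end{remark}

\begin{problem}
For admissible $X$, which homothety invariant families give a space not containing $\ell_1$?
\end{problem}
By Theorem \ref{nonpoly} and Corollary \ref{flat}, the closure of such a family consists of polytopes whose facet normals are all collapsing. Theorem D shows that these conditions are not sufficient. It also limits the form an answer can take. For $d\ge2$ the countable compact subsets of $O(d)$ form a non-Borel set in the space of all compact subsets, by a theorem of Hurewicz \cite[Theorem 27.5]{Ke}. So already for boxes there is no Borel criterion in terms of $\Theta$. The problem also remains open for orbits of general non-reductive groups.

\begin{problem}
Let $X$ be admissible and let $\F$ be homothety invariant. If $JF_X(\F(\Omega))$ contains $\ell_1$, must it contain $C[0,1]$?
\end{problem}
The answer is positive for the families of Theorem B and of Corollary \ref{flat}. The proofs of Theorems \ref{nonpoly} and D give only $\ell_1$, because the scales used there depend on the function $\psi$.

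\end{document}
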